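\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\ov{\overline}
\def\e{\varepsilon}

\begin{document}

\title{Boundary Blow-up in General Domains for Semilinear Elliptic Systems with Nonlinear Gradient Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study boundary blow-up for the system $\Delta u=v^p$, $\Delta v=f(|\nabla u|)$, with $p>0$ and $f$ nondecreasing, without any symmetry assumption. Let $\Omega$ be a bounded $C^2$ domain in which the system has some solution that is regular up to the boundary; every such domain qualifies if $f(t)=t^q$, $q\geq1$. We prove that a solution with $v>0$ in $\Omega$ and $v=\infty$ on $\partial\Omega$ exists if and only if $f$ is unbounded, and that $u$ can be taken positive and bounded if and only if $\limsup_{t\to\infty}f(t)/t^2=\infty$. Neither condition involves $p$, and neither is the Keller--Osserman condition which governs radial solutions. These solutions approximate every regular solution and may blow up arbitrarily slowly. In contrast, if $f(t)/t^2$ is nonincreasing, the Keller--Osserman condition remains necessary for positive solutions in any bounded domain. For $f(t)=t^q$, $q>2$, the best H\"older exponent that $u$ can have is $1-2/q$.
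\end{abstract}

\section{Introduction}

Let $f$ be a positive increasing function. By the work of Keller \cite{K} and Osserman \cite{O}, the equation $\Delta u=f(u)$ has a solution which tends to infinity at the boundary of a smooth bounded domain exactly when
$$
\int_1^\infty\frac{ds}{\sqrt{F(s)}}<\infty,\qquad F(s)=\int_0^sf(t)\,dt.
$$
The shape of the domain is irrelevant, because the comparison principle carries information from radial solutions to all the others. The radial solutions are also typical in a second sense: for large classes of nonlinearities, every blow-up solution in a ball is radial \cite{PV}.

The subject of this paper is the corresponding question for the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\Delta u&=v^p&&\quad\mbox{ in }\Omega,\\
\Delta v&=f(|\nabla u|)&&\quad\mbox{ in }\Omega.
\end{aligned}
\right.
\end{equation}
Throughout, $\Omega\subset\R^N$ is a bounded domain, $N\geq2$, $p>0$, and $f\in C^1[0,\infty)$ is nondecreasing and positive on $(0,\infty)$. The case $p=1$, $f(t)=t^2$ describes steady unidirectional flows of a viscous, heat-conducting fluid. D\'iaz, Lazzo and Schmidt \cite{DLS} posed the problem of boundary blow-up for this model in a bounded domain, and treated radial solutions in a ball. Singh \cite{S} classified the positive radial solutions of \eqref{sys}. He showed that they blow up at the boundary of some ball if and only if
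\begin{equation}\label{KO}
\int_1^\infty\frac{ds}{\mathcal F(s)^{p/(2p+1)}}<\infty,\qquad \mathcal F(s)=\int_0^sF(t)\,dt,
\end{equation}
and that $u$ then stays bounded if and only if $\int_1^\infty s\,\mathcal F(s)^{-p/(2p+1)}ds<\infty$. He also found the blow-up rate when $f$ is a power. The radial theory has since been extended to weighted and quasilinear systems \cite{BGW,DK,DS,FV,GGS}; see \cite{BGY} for the system without gradient term.

Very little is known beyond radial symmetry, since \eqref{sys} has neither a comparison principle nor a variational structure. Devine \cite{D} recently used spherical averages to rule out entire solutions for convex nonlinearities, and describes these as the first results on nonradial solutions of such systems. We know of no earlier construction of a nonradial boundary blow-up solution of \eqref{sys}, in any domain.

We give necessary and sufficient conditions for blow-up in general smooth domains. They differ from the radial ones, even in a ball. Blow-up of $v$ occurs as soon as $f$ is unbounded, and it occurs with $u$ positive and bounded precisely when
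\begin{equation}\label{super}
\limsup_{t\to\infty}\frac{f(t)}{t^2}=\infty.
\end{equation}

The mechanism can be seen in the unit disc with $f(t)=t^q$, $q>2$. The harmonic function $h=n^{2/q-1}\,{\rm Re}\,z^n$ is uniformly small for large $n$, and adding it to $u$ does not affect the first equation. However, $\Delta\phi=|\nabla h|^q$ has a solution $\phi\approx q^{-2}|z|^{qn}$, which is negligible inside the disc but not on its boundary. So an oscillation of $u$ raises the boundary values of $v$ by a fixed amount and leaves the interior almost unchanged. We repeat this infinitely often. Three things have to be controlled: the geometry of $\Omega$, the positivity of $v$, and the fact that $f$ may grow so fast that a bounded change of $\nabla u$ destroys every estimate. For the last point we use M\"obius transformations to make $|\nabla u|$ almost constant on a fixed proportion of the boundary.

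Reaching a boundary condition through a sparse sequence of oscillating corrections is an idea familiar from Nash's isometric embeddings \cite{N} and from the construction of inner functions in the ball \cite{L}. We also borrow H\"ahner's periodic solution operator \cite{H} from the theory of inverse problems.

\section{Main results}

We write $d(x)={\rm dist}(x,\partial\Omega)$ and $\Omega_\e=\{x\in\Omega:d(x)\geq\e\}$. A \emph{solution} of \eqref{sys} is a pair $u,v\in C^2(\Omega)$ with $v>0$. It is called
\begin{itemize}
\item \emph{positive} if also $u>0$;
\item \emph{large} if $v(x)\to\infty$ as $d(x)\to0$;
\item \emph{regular} if $u\in C^{1,1/2}(\ov\Omega)$, $v\in C(\ov\Omega)$ and $v>0$ on $\ov\Omega$.
\end{itemize}
As constants may be added to $u$, positivity only means that $u$ is bounded from below. A bounded domain of class $C^2$ is \emph{admissible} if it carries a regular solution. When $f(t)=t^q$ and $pq>1$ we set
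$$
\alpha=\frac{2p+1}{pq-1},\qquad\beta=\frac{q+2}{pq-1}.
$$

\begin{remark}\label{adm}
Admissible domains are obtained by restricting radial solutions. These exist locally, so every $C^2$ domain of small diameter is admissible. If \eqref{KO} fails they exist in $\R^N$ \cite[Theorem 2.7(i)]{S}, so all bounded $C^2$ domains are admissible. The same is true for every $f(t)=t^q$, $q\geq1$: for $pq\leq1$ condition \eqref{KO} fails, and for $pq>1$ one uses the scaling $(R^{\alpha-1}u(Rx),R^\beta v(Rx))$. Conversely, if $\Omega$ carries any solution at all, then every $C^2$ domain $\Omega'\Subset\Omega$ is admissible.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm1}
Let $\Omega$ be admissible.
\begin{enumerate}
\item[(i)] System \eqref{sys} has a large solution if and only if $f$ is unbounded.
\item[(ii)] System \eqref{sys} has a positive large solution with $u$ bounded if and only if \eqref{super} holds.
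\end{enumerate}
\end{theorem}

No upper bound, convexity or doubling condition is imposed on $f$. For example, (ii) applies to $f(t)=e^t$. The existence statements follow from an approximation theorem.

\begin{theorem}\label{thm2}
Assume that $f$ is unbounded, and let $(u_0,v_0)$ be a regular solution in a bounded $C^2$ domain $\Omega$. Let $\e>0$ and let $\omega:(0,\infty)\to[0,\infty)$ be nonincreasing with $\omega(0^+)=\infty$. Then there is a large solution $(u,v)$ such that
\begin{align}
v_0-\e\leq v\leq v_0+\e+\omega(d)&\quad\mbox{ in }\Omega,\label{app1}\\
|u-u_0|+|\nabla u-\nabla u_0|+|v-v_0|\leq\e&\quad\mbox{ in }\Omega_\e.\label{app2}
\end{align}
If \eqref{super} holds, we may also require that $u\in C(\ov\Omega)$ and $|u-u_0|\leq\e$ in $\Omega$.
\end{theorem}

Thus there are infinitely many large solutions, and they have no common blow-up rate. In a ball, those obtained with $\omega(t)=t^{-1/(2p)}$ are not radial, because for a radial solution \eqref{app1} would make $u'$, and then $v$, bounded.

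Below quadratic growth, positivity of $u$ restores the role of \eqref{KO}.

\begin{theorem}\label{thm3}
Assume that $f(t)/t^2$ is nonincreasing for large $t$, and that \eqref{sys} has a positive large solution $(u,v)$ in some bounded domain $\Omega$. Then:
\begin{enumerate}
\item[(i)] Condition \eqref{KO} holds.
\item[(ii)] If $f(t)=t^q$, $1\leq q\leq2$, and $\Omega$ is of class $C^2$, then $\alpha>1$ and, for some $c>0$,
$$
u^{1/(\alpha-1)}+v^{1/\beta}\geq c/d\quad\mbox{ near }\partial\Omega.
$$
\end{enumerate}
\end{theorem}

The exponents in (ii) are those of the radial solutions \cite[Theorem 2.6]{S}. For $f(t)=t^q$, condition \eqref{KO} reads $pq>1$, and in that case every ball carries a positive radial large solution \cite[Corollary 2.3]{S}. Hence Theorems \ref{thm1} and \ref{thm3} give:

\begin{cor}\label{cor1}
Let $f(t)=t^q$, $q\geq1$, and let $\Omega$ be any bounded $C^2$ domain.
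\begin{enumerate}
\item[(i)] Large solutions exist for all $p$ and $q$.
\item[(ii)] Positive large solutions with $u$ bounded exist if and only if $q>2$.
\item[(iii)] If $\Omega$ is a ball, positive large solutions exist if and only if $q>2$ or $pq>1$.
\end{enumerate}
\end{cor}

For radial solutions the conditions are $pq>1$ in (i) and (iii), and $q>2+2/p$ in (ii). Part (i) shows in particular that the fluid model of \cite{DLS} has solutions with $|(u,v)|\to\infty$ at the boundary of every bounded $C^2$ domain.

Our last result determines how regular $u$ can be while $v$ blows up.

\begin{theorem}\label{thm4}
Let $f(t)=t^q$, $q\geq1$, let $0<\gamma\leq1$ and let $\Omega$ be a bounded $C^2$ domain. There is a positive large solution with $u\in C^{0,\gamma}(\ov\Omega)$ if and only if $\gamma\leq1-2/q$.
\end{theorem}

\begin{remark}
(i) The proofs of Theorems \ref{thm1} and \ref{thm2} are unchanged if $v^p$ is replaced by any positive $C^1$ function of $v>0$.

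(ii) We do not construct solutions with $u=\infty$ on $\partial\Omega$. Nor do we decide whether \emph{positive} large solutions exist in every smooth domain when $f(t)=t^q$ and $1/p<q\leq2$. By Theorem \ref{thm3}(ii), such solutions must grow at the radial rate in the sense stated there.
\end{remark}

Section 3 collects three facts on linear equations. Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and Theorems \ref{thm3} and \ref{thm4} in Sections 5 and 6.

\section{A detour in linear elliptic theory}

In this section and the next, $\Omega$ is a bounded $C^2$ domain with inner unit normal $\nu$. Fix $t_0>0$ such that $(y,t)\mapsto y+t\nu(y)$, $y\in\partial\Omega$, $0\leq t\leq t_0$, are coordinates on the collar $\{d\leq t_0\}$ with Jacobian in $[\frac12,2]$, and such that $d$ is $C^2$ there. Functions on $\partial\Omega$ are extended to the collar so as to be constant along normals. We denote by $\G\mu$ the solution of $-\Delta w=\mu$ in $\Omega$, $w=0$ on $\partial\Omega$, and by $\mathbb P\theta$ the harmonic function with boundary values $\theta$. Standard $W^{2,s}$ and Schauder estimates \cite{GT} are used freely.

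\begin{lemma}\label{green}
Let $\mu\in L^\infty(\Omega)$ vanish on $\Omega_{t_0}$ and satisfy $|\mu|\leq M(d)$ for a Borel function $M$. Then $\|\G\mu\|_\infty\leq C(\Omega)\int_0^{t_0}tM(t)\,dt$.
\end{lemma}

\begin{proof}
We may assume that $M$ is bounded. Let $|\Delta d|\leq\kappa$ in the collar. Put
$$
\Theta(t)=\int_0^t\int_s^{t_0}e^{\kappa(\sigma-s)}M(\sigma)\,d\sigma\,ds\quad\mbox{ for }t\leq t_0,
$$
and $\Theta(t)=\Theta(t_0)$ for $t>t_0$. Then $\Theta\in C^{1,1}$, $\Theta'\geq0$, and $\Theta''+\kappa\Theta'=-M$ on $(0,t_0)$. Hence $-\Delta\Theta(d)\geq|\mu|$ a.e., and the maximum principle gives $|\G\mu|\leq\Theta(t_0)\leq e^{\kappa t_0}\int_0^{t_0}tM(t)\,dt$.
\end{proof}

The next lemma says that the linearization of \eqref{sys} is onto when no boundary condition is imposed.

\begin{lemma}\label{right}
Let $V\in L^\infty(\Omega)$ and $\mathbf A\in L^\infty(\Omega;\R^N)$. The operator
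$$
\mathcal L(w,\psi)=(\Delta w-V\psi,\ \Delta\psi-\mathbf A\cdot\nabla w)
$$
has a bounded linear right inverse $\mathcal S:L^{2N}(\Omega)^2\to W^{2,2N}(\Omega)^2$.
\end{lemma}

\begin{proof}
We use the solution operator of \cite{H}. Choose a cube $Q=(-R,R)^N\supset\ov\Omega$ and extend $V$, $\mathbf A$ and the data by zero. The functions $e^{ik\cdot x}$, $k\in\frac\pi R(\mathbb Z^N+\frac12e_1)$, form an orthogonal basis of $L^2(Q)$. For $\tau\geq1$ they are eigenfunctions of $e^{-\tau x_1}\Delta e^{\tau x_1}$, with eigenvalues $s_\tau(k)=\tau^2-|k|^2+2i\tau k_1$. We have $|s_\tau(k)|\geq\pi\tau/R$, and $|s_\tau(k)|\geq\frac34|k|^2$ if $|k|\geq2\tau$. Dividing Fourier coefficients by $s_\tau(k)$, we obtain a bounded operator $E:L^2(Q)\to H^2(Q)$ which preserves real functions and satisfies
$$
\Delta E\varphi=\varphi,\qquad\tau\|E\varphi\|_\tau+\|\nabla E\varphi\|_\tau\leq C\|\varphi\|_\tau,
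$$
where $\|\varphi\|_\tau=\|e^{-\tau x_1}\varphi\|_{L^2(Q)}$ and $C$ is independent of $\tau$. For large $\tau$ the map $\psi\mapsto E(\mathbf A\cdot\nabla E(V\psi))$ is a contraction in this norm. Therefore
$$
w=E(V\psi+\varphi_1),\qquad\psi=E(\mathbf A\cdot\nabla w+\varphi_2)
$$
has a unique solution in $H^2(Q)^2$, which depends linearly and boundedly on $(\varphi_1,\varphi_2)$. It satisfies $\mathcal L(w,\psi)=(\varphi_1,\varphi_2)$. Finitely many applications of interior estimates and Sobolev embeddings give the bound in $W^{2,2N}(\Omega)^2$.
\end{proof}

We now introduce the oscillating building block. Write $X=(X',X_N)$ and $z=e^{iX_1-X_N}$. For $\zeta\in\mathbb C$ with $|\zeta|\leq\frac14$, and $X_N\geq0$, let
$$
W_\zeta(X)={\rm Re}\sum_{n\geq1}c_nz^n,\qquad c_n=\frac{(1-|\zeta|^2)(-\bar\zeta)^{n-1}}{in}.
$$
This function is harmonic, $\sum|c_n|\leq2$, and
\begin{equation}\label{mob}
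\partial_1W_\zeta-i\partial_NW_\zeta=\frac{(1-|\zeta|^2)z}{1+\bar\zeta z}=\frac{z+\zeta}{1+\bar\zeta z}-\zeta .
\end{equation}
In particular $|\nabla W_\zeta|\leq2e^{-X_N}$. Fix $\chi\in C_c^\infty(\{|X'|<2\})$ with $0\leq\chi\leq1$ and $\chi=1$ for $|X'|\leq1$. Let $P(X)=c_NX_N|X|^{-N}$ be the Poisson kernel of the half-space, regarded as a harmonic function on $\R^N\setminus\{0\}$. For $R\geq1$ set
$$
W_{\zeta,R}(X)=\int_{\R^{N-1}}P(X'-Y',X_N)\,\chi(Y'/R)\,W_\zeta(Y',0)\,dY'.
$$
This function is harmonic on the whole complement of the disc $D_R=\{X_N=0,\ |X'|\leq2R\}$, and $|W_{\zeta,R}|\leq2$ there.

\begin{lemma}\label{wave}
For each integer $k\geq1$ there is $C_k=C(N,k)$ such that:
\begin{enumerate}
\item[(i)] $|\nabla W_{\zeta,R}(X)-\chi(X'/R)\nabla W_\zeta(X)|\leq C_kR^{-1}(1+X_N)^{-k}$ if $0<X_N\leq5R$;
\item[(ii)] $|W_{\zeta,R}(X)|+|\nabla W_{\zeta,R}(X)|\leq C_kR^{-k}$ if ${\rm dist}(X,D_R)\geq R$.
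\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove both estimates with $W_\zeta$ replaced by $z^n$, uniformly in $n\geq1$.

(i) Write $\chi(X')=\int\hat\chi(\xi)e^{i\xi\cdot X'}d\xi$ and $m(\xi)=(i\xi,-|\xi|)e^{-|\xi|X_N}$. By the Fourier representation of the Poisson integral, the left-hand side is at most
$$
\int|\hat\chi(\xi)|\,|m(ne_1+\xi/R)-m(ne_1)|\,d\xi .
$$
We have $|Dm(\xi)|\leq Ce^{-|\xi|X_N/2}$. So the region $|\xi|\leq R/2$ contributes at most $CR^{-1}e^{-X_N/4}$. The rest contributes at most $CR^{-1}\int_{|\xi|>R/2}|\xi||\hat\chi|\,d\xi\leq C_kR^{-1-k}$, and $1+X_N\leq6R$.

(ii) Integrate by parts $k$ times in $Y_1$, using the factor $e^{inY_1}$. The derivatives of order $j$ of $P$ are $O(R^{1-N-j})$ on the region of integration, whose measure is $O(R^{N-1})$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

In Sections 4.1--4.3 we assume that $f$ is unbounded.

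\subsection{Harmonic boundary layers}

Put
$$
g(t)=\frac{\mathcal F(t)}{t^2}=\frac1{t^2}\int_0^t(t-s)f(s)\,ds .
$$
Since $f$ is nondecreasing,
\begin{equation}\label{fg}
f(t)\leq8g(2t)\qquad\mbox{ and }\qquad\int_{t/2}^t(t-s)f(s)\,ds\geq\tfrac14\mathcal F(t).
\end{equation}
We first select levels at which $g$ behaves well. The argument is a variant of Borel's growth lemma.

\begin{lemma}\label{level}
Let $a>0$ and $\limsup_{t\to\infty}f(t)/t^a=\infty$. There is a sequence of numbers $T\to\infty$ along which $g(T)/T^a\to\infty$ and, with $\delta=g(T)^{-1/10}$,
\begin{equation}\label{lev}
g(t)\leq(t/T)^ag(T)\quad\mbox{ for }1\leq t\leq T,\qquad g((1+\delta)T)\leq2^{a+1}g(T).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fg}, the continuous function $\Gamma(t)=g(t)/t^a$ is unbounded on $[1,\infty)$. Call $T$ a record if $\Gamma(T)=\max_{[1,T]}\Gamma$; this is the first condition in \eqref{lev}. Start from a record $T_0$ with $\Gamma(T_0)\geq n\geq1$. If a record $T_j$ violates the second condition, let $T_{j+1}$ be a maximum point of $\Gamma$ on $[1,(1+\delta_j)T_j]$, where $\delta_j=g(T_j)^{-1/10}\leq1$. This is a record, and $\Gamma(T_{j+1})>2\Gamma(T_j)$. If the process never stopped, we would have $g(T_j)\geq\Gamma(T_j)\geq2^j$. Then $\sum\delta_j<\infty$, so $(T_j)$ would be bounded while $\Gamma(T_j)\to\infty$, which is absurd. Hence it stops at some $T$ satisfying \eqref{lev} and $\Gamma(T)\geq n$.
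\end{proof}

For $B\geq1$, let $\mathcal B$ be the closed ball of radius $B$ in $C^{0,1/2}(\ov\Omega;\R^N)$, with the topology of uniform convergence. Its elements $b$ will be the gradients to which the oscillation is added.

\begin{lemma}\label{layer}
There are $c_1,C_1>0$, depending only on $\Omega$ and $f$, with the following property. For all $B\geq1$ and $0<\eta\leq1$ there are continuous maps $\mathcal B\ni b\mapsto h_n[b]\in C^2(\ov\Omega)$, with $h_n=h_n[b]$ harmonic, and functions $M_n\geq0$ with $\int_0^\infty tM_n(t)\,dt\leq C_1\eta$, such that, uniformly in $b\in\mathcal B$:
\begin{enumerate}
\item[(a)] $h_n\to0$ in $C^1_{loc}(\Omega)$;
\item[(b)] $f(|b+\nabla h_n|)\leq f(2B+2)+M_n(d)$ in $\Omega$;
\item[(c)] for each $t_1\in(0,t_0]$ and each nonnegative $\theta\in C(\partial\Omega)$,
$$
\liminf_{n\to\infty}\int_{\{d<t_1\}}\theta(x)\,d(x)\,f(|b+\nabla h_n|)\,dx\geq c_1\eta\int_{\partial\Omega}\theta\,dS;
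$$
\item[(d)] if \eqref{super} holds, then $h_n\to0$ uniformly in $\Omega$; if $f(t)=t^q$, $q>2$, then moreover $|\nabla h_n|\leq C_1d^{-2/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$, and discard finitely many terms of the sequence whenever convenient. The construction involves a length $r\to0$. Let $\{y_j\}$ be a maximal $20r$-separated subset of $\partial\Omega$, and $\nu_j=\nu(y_j)$. It has $O(r^{1-N})$ points, and the balls $B(y_j,20r)$ cover $\partial\Omega$. Hence
\begin{equation}\label{net}
\liminf_{r\to0}r^{N-1}\sum_j\theta(y_j)\geq c(\Omega)\int_{\partial\Omega}\theta\,dS .
\end{equation}

\medskip
\noindent{\bf Case 1:} $\limsup_{t\to\infty}f(t)/t^a=\infty$ for some $a>0$. If \eqref{super} holds we take $a=2$.

\medskip
\noindent{\it Step 1: Definition of $h$.} Let $T,\delta$ be as in Lemma \ref{level}, and set
$$
\lambda=\Big(\frac{g(T)}\eta\Big)^{1/2},\quad r=\lambda^{-3/4},\quad R=\lambda r=\lambda^{1/4},\quad T_*=(1+\tfrac\delta2)T,\quad T_+=(1+\delta)T.
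$$
Then $\lambda\to\infty$, $T\leq\lambda^{2/a}$ and $\lambda^{-1/5}\leq\delta\leq1$.

Let $\tilde d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. There is $\kappa=\kappa(\Omega)$ such that $|\tilde d(x)-\nu_j\cdot(x-y_j)|<\kappa r^2$ in $B(y_j,4r)$. For each $j$ we use orthonormal coordinates $x=(x',x_N)$ with origin $y_j-\kappa r^2\nu_j$ and $e_N=\nu_j$. Thus
\begin{equation}\label{flat}
\tilde d(x)<x_N<\tilde d(x)+2\kappa r^2\quad\mbox{ in }B(y_j,4r).
\end{equation}
The disc $\{x_N=0,\ |x'|\leq2r\}$ lies in $B(y_j,3r)$, so by \eqref{flat} it does not meet $\ov\Omega$. Let $b^j=b(y_j)$ have components $b^j_1,\dots,b^j_N$ in these coordinates. Define
$$
S_j=\Big(T_*^2-\sum_{1<l<N}(b^j_l)^2\Big)^{1/2},\qquad\zeta_j=\frac{b^j_1-ib^j_N}{S_j},\qquad h^j(x)=\frac{S_j}\lambda W_{\zeta_j,R}(\lambda x),
$$
and $h=\sum_jh^j$. Note that $S_j/T_*\to1$ and $\zeta_j\to0$, uniformly in $j$ and $b$. The function $h$ is harmonic near $\ov\Omega$ and depends continuously on $b$.

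Apply Lemma \ref{wave}(ii) with $k$ large. As $T$ and the number of points $y_j$ are bounded by powers of $\lambda$, we get
\begin{equation}\label{far}
\sum_{j:\ |x-y_j|\geq4r}\big(|h^j(x)|+|\nabla h^j(x)|\big)\leq\lambda^{-1}\quad\mbox{ for all }x\in\Omega.
\end{equation}
This proves (a). The balls $B(y_j,4r)$ are disjoint, so $|h|\leq(1+4T)/\lambda$. If $a=2$, then $T^2/\lambda^2=\eta T^2/g(T)\to0$, and so $h\to0$ uniformly.

Fix an integer $J\geq3/a$. From \eqref{flat}, \eqref{far} and Lemma \ref{wave}(i),
\begin{equation}\label{tail}
|\nabla h|\leq1+C_*T(1+\lambda d)^{-J}\quad\mbox{ in }\Omega,\qquad C_*=C(N,J).
\end{equation}
If $f(t)=t^q$, $q>2$, then $T\leq C(q)\lambda^{2/q}$, and \eqref{tail} gives the second half of (d).

\medskip
\noindent{\it Step 2: The size of $|b+\nabla h|$ near the boundary.} Let $x\in\Omega\cap B(y_j,4r)$ and put $\mathbf e(x)=b^j+S_j\nabla W_{\zeta_j}(\lambda x)$. By \eqref{far}, Lemma \ref{wave}(i) and the H\"older bound on $b$,
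\begin{equation}\label{conv}
b(x)+\nabla h(x)=\big(1-\chi(x'/r)\big)b^j+\chi(x'/r)\,\mathbf e(x)+o(T\delta).
\end{equation}
Indeed, the error is at most $2Br^{1/2}+CT\lambda^{-1/4}+\lambda^{-1}$. By \eqref{mob} and the choice of $\zeta_j$,
$$
\mathbf e_1-i\mathbf e_N=S_j\frac{z+\zeta_j}{1+\bar\zeta_jz},\qquad|z|=e^{-\lambda x_N},
$$
while the other components of $\mathbf e$ are those of $b^j$. Consequently
$$
|\mathbf e|^2=T_*^2-S_j^2\,\frac{1-|\zeta_j|^2}{|1+\bar\zeta_jz|^2}\,(1-|z|^2).
$$
The coefficient of $1-|z|^2$ lies between $T_*^2/2$ and $2T_*^2$. With $\Lambda(s)=1-\frac14(1-e^{-2s})\geq\frac34$, we obtain
\begin{equation}\label{two}
T_*(1-4\lambda x_N)\leq|\mathbf e|\leq T_*\Lambda(\lambda x_N)\leq T_*\Lambda(\lambda d).
\end{equation}
Now $|b^j|\leq B\leq\frac34T_*$ and $(T_+-T_*)\Lambda\geq\frac38T\delta$. Therefore \eqref{conv} gives
\begin{equation}\label{up}
|b+\nabla h|\leq T_+\Lambda(\lambda d).
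\end{equation}
Outside the balls $B(y_j,4r)$ we have $|b+\nabla h|\leq B+1$, so \eqref{up} holds in all of $\Omega$.

In $\Omega\cap B(y_j,r)$ we have $\chi(x'/r)=1$. Since $\lambda r^2=o(\delta)$, it follows from \eqref{flat}, \eqref{conv} and \eqref{two} that
\begin{equation}\label{low}
|b+\nabla h|\geq T(1-4\lambda d)\quad\mbox{ if }x\in\Omega\cap B(y_j,r)\mbox{ and }\lambda d\leq\tfrac18 .
\end{equation}

\medskip
\noindent{\it Step 3: Proof of (b) and (c).} Fix $s_0>0$ with $4C_*(1+s_0)^{-J}\leq1$, and let $c=(1-e^{-2s_0})/(4s_0)$. By convexity, $\Lambda(s)\leq1-cs$ on $[0,s_0]$. For $\lambda t\leq s_0$ define $M(t)=f(T_+(1-c\lambda t))$. Then (b) holds for $\lambda d\leq s_0$ by \eqref{up}, and by \eqref{lev},
$$
\int_0^{s_0/\lambda}tM(t)\,dt\leq\frac{\mathcal F(T_+)}{(c\lambda T_+)^2}\leq\frac{2^{a+1}}{c^2}\,\eta .
$$
If $\lambda d>s_0$, then \eqref{tail} gives $|b+\nabla h|\leq\max\{2B+2,\sigma\}$, where $\sigma=2C_*T(1+\lambda d)^{-J}\leq T/2$. When $\sigma\geq2B+2$, \eqref{fg} and \eqref{lev} yield
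$$
f(\sigma)\leq8(2\sigma/T)^ag(T)\leq8(4C_*)^a\eta\lambda^2(1+\lambda d)^{-3}.
$$
We use the last expression to define $M(t)$ for $\lambda t>s_0$. This proves (b), with $C_1$ independent of $B$ and $\eta$.

The points $y+t\nu(y)$ with $y\in\partial\Omega\cap B(y_j,r/2)$ and $0<t<1/(8\lambda)$ satisfy the conditions in \eqref{low}. By \eqref{fg},
$$
\int_0^{1/(8\lambda)}t\,f(T(1-4\lambda t))\,dt=\frac1{(4\lambda T)^2}\int_{T/2}^T(T-s)f(s)\,ds\geq\frac\eta{64}.
$$
So the integral in (c) is at least $\frac\eta{128}\sum_j\int_{\partial\Omega\cap B(y_j,r/2)}\theta\,dS$, and (c) follows from \eqref{net}.

\medskip
\noindent{\bf Case 2:} $f(t)/t^a\to0$ as $t\to\infty$ for every $a>0$. Here (d) is void, and $h$ will not depend on $b$.

Let $K=N+3$, let $m\geq K$ be an integer tending to infinity, and put $a=K/m\leq1$. Choose $T\geq1$ which maximizes $f(t)/t^a$ on $[1,\infty)$. Thus
\begin{equation}\label{peak}
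f(t)\leq f(T)(t/T)^a\quad\mbox{ for all }t\geq1.
\end{equation}
As $f(T)\geq f(t)t^{-a}$ for each fixed $t\geq1$, and $f$ is unbounded, $f(T)\to\infty$ and $T\to\infty$. Set $r=(\eta/f(T))^{1/2}$ and $z_j=y_j-r\nu_j$. By the exterior ball condition, $|x-z_j|\geq\max\{r,d(x)\}$ in $\ov\Omega$. The points $z_j$ are $18r$-separated, so a volume count gives
\begin{equation}\label{pack}
\sum_{j:\ |x-z_j|\geq Lr}\Big(\frac r{|x-z_j|}\Big)^k\leq C(N)L^{N-k}\quad\mbox{ for }L\geq1,\ k\geq N+1.
\end{equation}

The Kelvin transform $H(X)=|X|^{2-N-2m}\,{\rm Re}(X_1+iX_N)^m$ is harmonic off the origin, and $|H|+|\nabla H|\leq(3m+N+1)|X|^{-m}$ for $|X|\geq1$. Computing the radial derivative and the angular derivative in the $(X_1,X_N)$-plane, we find
$$
|\nabla H|\geq m\,|X_1+iX_N|^m|X|^{1-N-2m}.
$$
Hence $|\nabla H|\geq5^{-m}$ in $B(2e_N,\frac12)$ for large $m$. Define
$$
h(x)=6^mTr\sum_jH\Big(\frac{x-z_j}r\Big),
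$$
where the $j$-th term is written in a frame with $e_N=\nu_j$. Then
\begin{equation}\label{poles}
|h|+|\nabla h|\leq7^mT\sum_j\Big(\frac r{|x-z_j|}\Big)^m\quad\mbox{ in }\Omega.
\end{equation}
Taking $t=1$ in \eqref{peak} gives $T\leq(f(1)r^2)^{-m/K}$. For fixed $\e$, the right-hand side of \eqref{poles} is therefore at most $Cr^{-N}(Cr^{1-2/K})^m$ in $\Omega_\e$, with $C$ independent of $m$. This proves (a).

Where $|b+\nabla h|>2B+2$ we have $|b+\nabla h|\leq2|\nabla h|$. By \eqref{peak}, \eqref{poles}, the subadditivity of $t\mapsto t^a$ and \eqref{pack},
$$
f(|b+\nabla h|)\leq2\cdot7^Kf(T)\sum_j\Big(\frac r{|x-z_j|}\Big)^K\leq C(N)\,\eta r^{-2}(1+d/r)^{-3}
$$
at these points. This is (b).

Finally, the ball $B(y_j+r\nu_j,r/2)$ lies in $\{r/2\leq d\leq2r\}$, and all poles other than $z_j$ are at distance at least $17r$ from it. By \eqref{pack}, in this ball
$$
|\nabla h|\geq6^mT\big(5^{-m}-Cm\,17^{-m}\big)\geq2T,
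$$
and so $f(|b+\nabla h|)\geq f(T)=\eta r^{-2}$. The ball thus contributes at least $c\,\eta r^{N-1}(\theta(y_j)-o(1))$ to the integral in (c), and (c) follows from \eqref{net}.
\end{proof}

\subsection{Raising the boundary values of $v$}

We next compute the response of the second equation to such a layer.

\begin{lemma}\label{resp}
There are $0<c_0<C_0$, depending only on $\Omega$ and $f$, with the following property. For all $B\geq1$, $0<\eta\leq1$ and $\e>0$ there is a continuous map $\mathcal B\ni b\mapsto(h,\phi)\in C^2(\ov\Omega)\times C(\ov\Omega)$ such that, in the sense of distributions,
$$
\Delta h=0,\qquad\Delta\phi=f(|b+\nabla h|)-f(|b|)\quad\mbox{ in }\Omega,
$$
and
$$
|\phi|\leq C_0\eta\ \mbox{ in }\Omega,\qquad\phi\geq2c_0\eta\ \mbox{ on }\partial\Omega,\qquad|h|+|\nabla h|+|\phi|\leq\e\ \mbox{ in }\Omega_\e .
$$
If \eqref{super} holds, then also $|h|\leq\e$ in $\Omega$. If $f(t)=t^q$, $q>2$, then $|\nabla h|\leq C_1d^{-2/q}$.
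\end{lemma}

\begin{proof}
Let $G$ be the Green function of $\Omega$. For $x\in\Omega_\e$, the functions $G(x,\cdot)$ are uniformly bounded in $C^{1,1/2}$ near $\partial\Omega$. Hence $Q(x,\xi)=G(x,\xi)/d(\xi)$ extends continuously to $\Omega_\e\times\{0\leq d(\xi)\leq\e/2\}$, and for $\xi\in\partial\Omega$ it is the Poisson kernel.

Let $\e'>0$. Choose a finite continuous partition of unity $\{\theta_i\}$ on $\partial\Omega$, with $\theta_i\not\equiv0$, and $0<t_1\leq\min\{t_0,\e/2\}$, so that for all $i$ and all $x\in\Omega_\e$ the oscillation of $Q(x,\cdot)$ on
$$
\{y+t\nu(y):\ y\in{\rm supp}\,\theta_i,\ 0\leq t\leq t_1\}
$$
is at most $\e'$. We also require $f(2B+2)t_1^2\leq c_1\eta/4$.

Take $h=h_n[b]$ from Lemma \ref{layer}. Split $\mu=f(|b+\nabla h|)-f(|b|)$ as $\mu_1+\mu_2$, where $\mu_1=\mu\mathbf 1_{\{d<t_1\}}$, and define
$$
m_i=\frac{\int_\Omega\theta_i(x)\,d(x)\,\mu_1(x)\,dx}{\int_{\partial\Omega}\theta_i\,dS},\qquad\phi=\mathbb P\Big(\sum_im_i\theta_i\Big)-\G\mu .
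$$
Then $\Delta\phi=\mu$, and $\phi\in C(\ov\Omega)$ depends continuously on $b$.

By (a), $\|\mu_2\|_\infty\to0$ as $n\to\infty$. By (b), $|\mu_1|\leq f(2B+2)+M_n(d)$, and
$$
\int_0^{t_1}t\big(f(2B+2)+M_n(t)\big)\,dt\leq(C_1+c_1)\eta .
$$
Lemma \ref{green} and the collar coordinates now give $\|\G\mu_1\|_\infty\leq C\eta$, $|m_i|\leq C\eta$ and $\int_\Omega d(x)|\mu_1|\,dx\leq C\eta$, with $C=C(\Omega,f)$. Thus $|\phi|\leq C_0\eta$ for large $n$.

The term $f(|b|)$ contributes at most $f(B)t_1^2\leq c_1\eta/4$ to $|m_i|$. Hence (c) gives $m_i\geq c_1\eta/2$ for large $n$, and so $\phi\geq c_1\eta/2$ on $\partial\Omega$. We take $c_0=c_1/4$.

For $x\in\Omega_\e$, let $Q_i(x)$ be the mean of $Q(x,\cdot)$ over $\partial\Omega$ with weight $\theta_i$. Then
$$
\phi(x)=\sum_i\int_\Omega\big(Q_i(x)-Q(x,\xi)\big)\theta_i(\xi)\,d(\xi)\,\mu_1(\xi)\,d\xi-\G\mu_2(x),
$$
so that $|\phi(x)|\leq C\e'+o(1)$. All limits are uniform in $b$. We conclude by taking first $\e'$ small and then $n$ large, and using (a) and (d).
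\end{proof}

\begin{prop}\label{step}
Let $(u,v)$ be a regular solution, let $0<\eta\leq1$ satisfy $4C_0\eta\leq\min v$, and let $\e>0$. There is a regular solution $(\tilde u,\tilde v)$ such that:
\begin{enumerate}
\item[(i)] $|\tilde v-v|\leq2C_0\eta$ in $\Omega$, and $\tilde v-v\geq c_0\eta$ on $\partial\Omega$;
\item[(ii)] $|\tilde u-u|+|\nabla\tilde u-\nabla u|+|\tilde v-v|\leq\e$ in $\Omega_\e$;
\item[(iii)] if \eqref{super} holds, then $|\tilde u-u|\leq\e$ in $\Omega$;
\item[(iv)] if $f(t)=t^q$, $q>2$, then $|\nabla\tilde u-\nabla u|\leq1+C_1d^{-2/q}$ in $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Delta u>0$, the set $\{\nabla u=0\}$ has measure zero. Let $\mathcal L$ and $\mathcal S$ be as in Lemma \ref{right}, with
$$
V=pv^{p-1},\qquad\mathbf A=f'(|\nabla u|)\frac{\nabla u}{|\nabla u|}.
$$
We multiply the norm of $\mathcal X=W^{2,2N}(\Omega)^2$ by a constant so that it dominates $\|w\|_{C^{1,1/2}}+\|\psi\|_{C^{1,1/2}}$. Let $0<\varrho\leq\min\{1,c_0\eta,\e/2\}$, and let $\mathcal K$ be the closed ball of radius $\varrho$ in $\mathcal X$. It is a compact convex subset of $C^1(\ov\Omega)^2$.

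For $(w,\psi)\in\mathcal K$, the field $b=\nabla u+\nabla w$ belongs to $\mathcal B$, where $B=1+\|\nabla u\|_{C^{0,1/2}}$. Let $(h,\phi)$ be associated with $b$ by Lemma \ref{resp}, applied with a parameter $\e'\leq\e/2$ in place of $\e$. Put
$$
\tilde u=u+w+h,\qquad\tilde v=v+\psi+\phi .
$$
Then $|\tilde v-v|\leq2C_0\eta\leq\frac12\min v$. By the equations for $h$ and $\phi$, the pair $(\tilde u,\tilde v)$ solves \eqref{sys} if and only if $\mathcal L(w,\psi)=(R_1,R_2)$, where
$$
R_1=\tilde v^p-v^p-V\psi,\qquad R_2=f(|\nabla u+\nabla w|)-f(|\nabla u|)-\mathbf A\cdot\nabla w .
$$
Note that $h$ does not appear in $R_2$.

We have $|R_1|\leq C(\psi^2+|\phi|)$, with $C$ independent of $\varrho$ and $\e'$. The function $\xi\mapsto f(|\xi|)$ is locally Lipschitz, and is differentiable at $\nabla u(x)$ for a.e.\ $x$. By dominated convergence, $\sup_{\mathcal K}\|R_2\|_{L^{2N}}=o(\varrho)$ as $\varrho\to0$. Hence we can fix $\varrho$, independently of $\e'$, so that
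$$
\|\mathcal S(R_1,R_2)\|_{\mathcal X}\leq\varrho/2+C\|\phi\|_{L^{2N}}\quad\mbox{ on }\mathcal K.
$$
As $|\phi|\leq C_0\eta$ in $\Omega$ and $|\phi|\leq\e'$ in $\Omega_{\e'}$, the last term is at most $\varrho/2$ for small $\e'$. Then $(w,\psi)\mapsto\mathcal S(R_1,R_2)$ maps $\mathcal K$ into itself, and it is continuous for the $C^1$ topology. By Schauder's theorem it has a fixed point.

The corresponding pair $(\tilde u,\tilde v)$ solves \eqref{sys} in the sense of distributions, and it is $C^2$ in $\Omega$ by elliptic regularity. It is a regular solution, and (i)--(iv) follow from Lemma \ref{resp} and the bound on $\varrho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Fix $0<\eta\leq1$ with $16C_0\eta\leq\min\{\e,\min v_0\}$. For $k\geq1$ we obtain $(u_k,v_k)$ from $(u_{k-1},v_{k-1})$ by Proposition \ref{step}, with this $\eta$ and with a parameter $\e_k$. The decreasing sequence $(\e_k)$ is chosen inductively so that
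\begin{equation}\label{eps1}
\e_k\leq2^{-k}c_0\eta,\qquad\omega(\e_k)\geq2kC_0\eta,
\end{equation}
and, for $k\geq2$,
\begin{equation}\label{eps2}
v_{k-1}-v_{k-2}\geq c_0\eta/2\quad\mbox{ in }\{d<\e_k\}.
\end{equation}
The last choice is possible by Proposition \ref{step}(i) and continuity up to the boundary.

Suppose that $n$ steps have been carried out, and consider the increments $v_j(x)-v_{j-1}(x)$, $j\leq n$, at a point $x$. Let $k\leq n$ be the largest index with $d(x)<\e_k$, and let $k=0$ if there is none. The increments with $j<k$ lie in $[c_0\eta/2,2C_0\eta]$ by \eqref{eps2}. The one with $j=k$ has modulus at most $2C_0\eta$. Those with $j>k$ have modulus at most $\e_j$, and $\sum\e_j\leq C_0\eta$. Therefore
\begin{equation}\label{sum}
\tfrac12(k-1)_+c_0\eta-3C_0\eta\leq v_n(x)-v_0(x)\leq(2k+1)C_0\eta .
\end{equation}
In particular $\min v_n\geq13C_0\eta$, so the next step can be performed.

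By Proposition \ref{step}(ii), $u_n\to u$ in $C^1_{loc}(\Omega)$ and $v_n\to v$ locally uniformly, and \eqref{app2} holds. The limit satisfies $v\geq13C_0\eta$ and solves \eqref{sys}, so it is $C^2$ in $\Omega$. Letting $n\to\infty$ in \eqref{sum}, we see that the same bounds hold for $v-v_0$ in the shell $\{\e_{k+1}\leq d<\e_k\}$, and with $k=0$ in $\Omega_{\e_1}$. The lower bound shows that $v\to\infty$ as $d\to0$. Together with \eqref{eps1}, the two bounds give \eqref{app1}. Under \eqref{super}, Proposition \ref{step}(iii) shows that $u_n\to u$ uniformly on $\ov\Omega$ and that $|u-u_0|\leq\e$. \qed

\subsection{Proof of Theorem \ref{thm1}}

The existence statements follow from Theorem \ref{thm2}, after adding a constant to $u$ in (ii). Conversely, let $(u,v)$ be a large solution. If $f\leq C$, put $Z=v-C|x|^2$. If $f(t)\leq C(1+t^2)$ and $u$ is positive and bounded, put $Z=v-\frac C2u^2-C|x|^2$ and note that $\Delta(u^2)\geq2|\nabla u|^2$. In both cases $\Delta Z<0$ in $\Omega$. But $Z\to\infty$ at $\partial\Omega$, so $Z$ has an interior minimum, a contradiction. \qed

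\section{Proof of Theorem \ref{thm3}}

We combine $u$ and $v$ into a single function which depends on an additional scale parameter, and to which the maximum principle applies.

\medskip
\noindent{\it Step 1: The auxiliary function.} Let $f(t)/t^2$ be nonincreasing on $[\tau_0,\infty)$, where $\tau_0\geq1$. Then $0\leq\tau f'(\tau)\leq2f(\tau)$ for $\tau\geq\tau_0$, and
\begin{equation}\label{quad}
f(t)\leq f(\tau)(1+t^2/\tau^2)\quad\mbox{ for all }t\geq0,\ \tau\geq\tau_0.
\end{equation}
Set $k=1/(2p+1)$, $\sigma=3k/2$ and
$$
V(\tau)=(\tau^2f(\tau))^k,\qquad\ell(\tau)=\tau V(\tau)^{-p},\qquad U(\tau)=\tau\ell(\tau).
$$
A direct computation gives
\begin{equation}\label{id}
\frac{V^p}U=\frac{f(\tau)}V=\ell^{-2},\qquad\frac{\tau U'}U\geq2k,\qquad\frac{\tau V'}V\geq2k,\qquad\frac{\tau\ell'}\ell\leq k .
\end{equation}
With $A(s)=s+\frac16\log(1+s)$, define on $\Omega\times[\tau_0,\infty)$
$$
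\Phi(x,\tau)=\tau^\sigma\big(1+A(s)+y\big),\qquad s=\frac{u(x)}{U(\tau)},\quad y=\frac{v(x)}{300\,V(\tau)}.
$$
Since $u>0$ and $v$ tends to infinity at $\partial\Omega$, the sublevel sets of $\Phi$ are compact. Hence $\Phi(x,\tau)-z(x)$ attains its minimum for every bounded continuous $z$. We claim that at a minimum point near which $z$ is $C^2$,
\begin{equation}\label{touch}
\tau^\sigma<\Phi\leq11\tau^\sigma\qquad\mbox{ and }\qquad\Delta z\leq C(p)\,\tau^\sigma\ell(\tau)^{-2}.
\end{equation}
Indeed, $A(s)\leq\frac76s$ and $1\leq A'\leq\frac76$, so by \eqref{id},
$$
0\leq\tau^{1-\sigma}\partial_\tau\Phi\leq\sigma\big(1+\tfrac76s+y\big)-2k(s+y)=k\big(\tfrac32-\tfrac14s-\tfrac12y\big).
$$
Thus $s\leq6$ and $y\leq3$, which proves the first half of \eqref{touch}. Moreover $A''(s)\leq-1/294$. Using \eqref{quad} and \eqref{id},
\begin{align*}
\tau^{-\sigma}\Delta z\leq\tau^{-\sigma}\Delta_x\Phi&=A'(s)\frac{v^p}U+A''(s)\frac{|\nabla u|^2}{U^2}+\frac{f(|\nabla u|)}{300\,V}\\
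&\leq\frac76\cdot\frac{900^p}{\ell^2}-\frac{|\nabla u|^2}{294\,U^2}+\frac1{300}\Big(\frac1{\ell^2}+\frac{|\nabla u|^2}{U^2}\Big)\leq\frac{C(p)}{\ell^2}.
\end{align*}

\medskip
\noindent{\it Step 2: Proof of (i).} Suppose that \eqref{KO} fails. By \eqref{fg}, $\mathcal F(2t)\geq t^2f(t)/2$, and therefore
$$
\int_{\tau_0}^\infty\frac{\ell(t)}t\,dt=\int_{\tau_0}^\infty\frac{dt}{(t^2f(t))^{p/(2p+1)}}=\infty .
$$
So for every $M>0$ the solution of $\rho'=M\rho/\ell(\rho)$, $\rho(0)=\tau_0$, exists on $[0,\infty)$ and increases to infinity. Let $Z=\rho^\sigma$ on $[0,\infty)$ and $Z=\tau_0^\sigma$ on $(-\infty,0)$. By \eqref{id}, on $(0,\infty)$,
$$
Z''=\sigma M^2\frac{\rho^\sigma}{\ell(\rho)^2}\Big(\sigma-\frac{\rho\ell'(\rho)}{\ell(\rho)}\Big)\geq\frac{k\sigma}2M^2\frac{\rho^\sigma}{\ell(\rho)^2}.
$$
The minimum of $\Phi(x,\tau)-Z(x_1+t)$ is continuous in $t$. It is positive for very negative $t$ and negative for large $t$, so it vanishes for some $t$. At the corresponding minimum point $Z(x_1+t)=\Phi>\tau_0^\sigma$. Hence $x_1+t>0$ and \eqref{touch} applies. It gives $\tau<\rho\leq11^{1/\sigma}\tau$ for $\rho=\rho(x_1+t)$, and then $\ell(\rho)\leq11\ell(\tau)$ by \eqref{id}. Comparing the lower bound for $Z''$ with \eqref{touch}, we get $M^2\leq C(p)$. This is false for large $M$.

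\medskip
\noindent{\it Step 3: Proof of (ii).} By (i) we have $pq>1$, and $\alpha>1$ because $q\leq2$. Here $\tau_0=1$, $\ell=\tau^{-1/\alpha}$, $U=\tau^{1-1/\alpha}$ and $V=\tau^{\beta/\alpha}$. With $\kappa=\alpha\sigma$, \eqref{touch} gives $\Delta z\leq C(p)\Phi^{1+2/\kappa}$ at a minimum point.

Let $w=\G1$. Then $w\leq Cd$, and $|\nabla w|^2+w$ has a positive lower bound by Hopf's lemma. For $\delta>0$, the function $z=c(w+\delta)^{-\kappa}$ satisfies
$$
\Delta z=c\kappa(w+\delta)^{-\kappa-2}\big((\kappa+1)|\nabla w|^2+w+\delta\big)>C(p)z^{1+2/\kappa},
$$
provided that $c>0$ is small, independently of $\delta$. Therefore the minimum of $\Phi-z$ is positive. Letting $\delta\to0$, we obtain $\Phi(x,\tau)\geq c'd(x)^{-\kappa}$ for all $\tau\geq1$.

Finally choose $\tau=R^\alpha$, where $R=\max\{1,u(x)^{1/(\alpha-1)},v(x)^{1/\beta}\}$. Then $\Phi(x,\tau)\leq3R^\kappa$, so $R\geq c''/d(x)$. Since $v>1$ near $\partial\Omega$, this proves (ii). \qed

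\section{Proof of Theorem \ref{thm4}}

Assume first that $q>2$. By Remark \ref{adm}, $\Omega$ is admissible. We carry out the iteration of Section 4.3 with the additional requirement $\e_k^{2/q}\|\nabla u_{k-1}\|_\infty\leq1$. In the shell $\{\e_{k+1}\leq d<\e_k\}$, parts (ii) and (iv) of Proposition \ref{step} give
$$
|\nabla u|\leq\|\nabla u_{k-1}\|_\infty+1+C_1d^{-2/q}+\sum_{j>k}\e_j\leq Cd^{-2/q},
$$
with $C$ independent of $k$. Hence $|\nabla u|\leq Cd^{-2/q}$ in $\Omega$. Two nearby points $x,y$ can be joined by moving each inwards a distance $C|x-y|$ along the normal and connecting the endpoints by a segment. Integrating along this path shows that $u\in C^{0,1-2/q}(\ov\Omega)$. Adding a constant to $u$, we obtain the required solution for every $\gamma\leq1-2/q$.

Conversely, let $(u,v)$ be a large solution with $u\in C^{0,\gamma}(\ov\Omega)$, and suppose that $\gamma>1-2/q$. Fix $x\in\Omega$ and $\rho=d(x)/4$. Testing $\Delta(u-u(x))=v^p$ with a cut-off function supported in $B(x,3\rho)$ gives
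$$
\int_{B(x,2\rho)}v^p\leq C\rho^{N-2+\gamma}.
$$
Since $v$ is positive and subharmonic, $\sup_{B(x,\rho)}v^p\leq C\rho^{-N}\int_{B(x,2\rho)}v^p$; this inequality is valid for every $p>0$ \cite[Theorem 9.20]{GT}. Thus $0\leq\Delta u\leq C\rho^{\gamma-2}$ in $B(x,\rho)$, and the interior gradient estimate yields $|\nabla u(x)|\leq C\rho^{\gamma-1}$.

Consequently $\Delta v<Cd^{-s}$ in $\Omega$, where $s=q(1-\gamma)<2$. By Lemma \ref{green} and monotone convergence, the potential $\G(d^{-s})$ is bounded. Then $v+C\,\G(d^{-s})$ is strictly superharmonic and tends to infinity at $\partial\Omega$, which is impossible. \qed

\end{document}
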